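\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\mf}{\mathfrak}

\begin{document}

\title[Factorizable groups and birational solutions]{Factorizable algebraic
groups and the classification of birational solutions of the pentagon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every birational solution of the pentagon equation, on any variety and in any
characteristic, is shown to come from a unique action of a factorizable
algebraic group. This yields the optimal form of a theorem of Kashaev and
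Reshetikhin, together with its converse. A complex reductive group with simple
derived algebra can have a single-valued symmetric factorization only in
type~$A$.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be an algebraic variety over an algebraically closed field $F$. A
\emph{birational solution} of the pentagon equation is a birational
transformation $s(x,y)=(x\cdot y,x*y)$ of $M\times M$ such that
\begin{equation}\label{pent}
s_{23}\circ s_{13}\circ s_{12}=s_{12}\circ s_{23}
\end{equation}
on $M\times M\times M$. Two solutions are \emph{isomorphic} if a birational
mapping between the underlying varieties carries one to the other. Varieties
are reduced but may be reducible, so bijective solutions on finite sets are
included.

Kashaev and Reshetikhin \cite[Theorem 2]{KR}, building on \cite{KS}, attach a
solution to an algebraic group $G$ with two complementary subgroups $G_\pm$
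that are conjugate in $G$. In the opposite direction they obtain ``almost a
group'', that is, a partially defined multiplication. For this they assume that
the dot operation is a group law and that there is an additional involutive
symmetry.

The link between \eqref{pent} and factorizations of groups goes back to
Zakrzewski \cite{Zak} and to Baaj and Skandalis \cite{BS}. The latter authors
show that a measurable solution comes from a matched pair of locally compact
groups, provided that it is regular in the sense that
\begin{equation}\label{reg}
(x,y)\mapsto(x\cdot y,y),\qquad (x,y)\mapsto(x,x*y)
\end{equation}
are invertible; see also \cite{BSV}. On the algebraic side, Colazzo,
Okni\'nski and Van Antwerpen \cite{COV} classify the bijective solutions on
finite sets. Evripidou, Kassotakis and Tongas \cite{EKT} classify the solutions
on the complex projective line that are \emph{quadrirational}, which means that
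the mappings \eqref{reg} are birational.

In this paper all birational solutions are classified, with no hypothesis on
$M$, on $s$ or on the characteristic. Each of them is quadrirational and has
the form
\[
s(x,y)=\bigl(x\alpha(y),\ y\beta(x\alpha(y))^{-1}\bigr),
\]
where a uniquely determined factorizable algebraic group $G$ acts on $M$, and
$\alpha,\beta$ come from equivariant mappings of $M$ to $G_-\backslash G$ and
$G_+\backslash G$ (Theorem~\ref{th:main}). The shape of this answer is the
algebraic counterpart of that in \cite{BS}. What is new is that regularity is
proved instead of assumed, and that $G$ is algebraic. For measurable solutions
regularity can fail (Example~\ref{ex:trop}).

It follows that the conjugacy condition of \cite{KR} can be weakened to
$\theta G_-\theta^{-1}\subset G_+$, that this weaker condition accounts for
every solution whose dot operation is a group law, and that ``almost a group''
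can be replaced by an algebraic group (Theorem~\ref{th:group}). We also
determine which simple Lie algebras lead to single-valued symmetric
factorizations (Theorem~\ref{th:simple}).

Section~\ref{sec:1} proves the invertibility of the first mapping in
\eqref{reg} and prepares the construction of $G$. Section~\ref{sec:2} deals
with factorizable groups. The classification is in Section~\ref{sec:3}.

\section{Birational solutions of the pentagon equation}\label{sec:1}

\subsection{Right translations}

We use generic points. Fix an algebraically closed field $\Omega$ of infinite
transcendence degree over $F$. A point $x\in M(\Omega)$ is \emph{generic} if it
is generic over $F$ in some component of $M$. We write $F(a)$ for the field
generated by a point $a$, and $\dim(a/b)$ for the transcendence degree of
$F(a,b)$ over $F(b)$. Points are \emph{independent} if their fields are
algebraically independent over $F$. They are \emph{conjugate} if they lie in
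one orbit of $\Aut(\Omega/F)$.

Since $F$ is algebraically closed, independent fields are linearly disjoint.
So the conjugacy class of an independent pair is determined by the classes of
its members, and
\begin{equation}\label{descent}
F(a)\subset F(b,c),\quad c\text{ independent of }(a,b)
\quad\Longrightarrow\quad F(a)\subset F(b).
\end{equation}
Recall also that a closed subvariety of $M_\Omega$ has a smallest field of
definition containing $F$.

Let $s$ be a birational solution. It permutes the independent generic pairs.
As in \cite{KS}, eqn~\eqref{pent} means that for independent generic $x,y,z$
\begin{gather}
(x\cdot y)\cdot z=x\cdot(y\cdot z),\label{p1}\\
(x*y)\cdot((x\cdot y)*z)=x*(y\cdot z),\label{p2}\\
(x*y)*((x\cdot y)*z)=y*z.\label{p3}
\end{gather}

\begin{theorem}\label{th:reg}
For every birational solution, the mapping $(x,y)\mapsto(x\cdot y,y)$ is
birational.
\end{theorem}

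\begin{proof}
In this proof we write $xy$ for $x\cdot y$ and put $R_y(x)=xy$.

\emph{Step 1: $M$ is finite.} This case is known \cite{COV}. We give a short
argument, which Step 2 imitates.

Since $s$ is bijective, each element is a product $xy$ in exactly $|M|$ ways.
Hence, if $MJ\subset J$, the pairs in $M\times J$ are the only ones whose
product lies in $J$. The set $J=Mxy$ contains $(xx)y$, so $y\in Mxy$ and
$(Mx)y=My$. Therefore all the sets $My$ have the same cardinality $r$, and each
$R_z$ is injective on each of them. In particular, $y$ is determined by $xy$,
$z$ and $yz$.

The triple $(xy,z,x*(yz))$ determines $s(x,yz)=((xy)z,x*(yz))$, hence $x$ and
$yz$, hence $y$. By \eqref{p2} its last entry lies in $M((xy)*z)$. Thus
$|M|^3\le|M|^2r$, and every $R_y$ is a permutation.

We record one more fact. The finite semigroup $M$ has an idempotent $f$. Setting
$x=y=z=f$ in \eqref{p2} and \eqref{p3} shows that $e=f*f$ satisfies
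$s(e,e)=(e,e)$. The permutation $R_e$ is idempotent, so it is the identity.

\emph{Step 2: if $M$ is irreducible, then $xy$ and $y$ are independent.}
Let $d=\dim M$. For generic $y$ let $Z(y)\subset M_\Omega$ be the closure of
the image of $R_y$. It is irreducible and defined over $F(y)$, and its
dimension $r$ does not depend on $y$. We must show that $r=d$.

Let $x,y,z$ be independent and generic. The point $x(yz)=(xy)z$ is generic in
$Z(yz)$ over $F(y,z)$, and it lies in $Z(z)$. So $Z(yz)\subset Z(z)$, and
comparison of dimensions gives
\begin{equation}\label{ZZ}
Z(yz)=Z(z).
\end{equation}
Put $u=xy$. Then $u\in Z(y)=Z(u)$. All generic points are conjugate, so also
$y\in Z(y)=Z(u)$. Both $u$ and $y$ are generic, whence
$\dim(y/u)=\dim(u/y)=r$. Thus $y$ is generic in $Z(u)$ over $F(u)$, just as $u$
is generic in $Z(y)$ over $F(y)$. Consequently $(u,y)$ is conjugate to $(y,u)$,
and $(u,y,z)$ is conjugate to $(y,u,z)$.

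Since $uz=x(yz)$, we have $\dim(uz/y,z)=r=\dim(u/y,z)$. So $u$ is algebraic
over $F(y,z,uz)$. By the symmetry just proved, $y$ is algebraic over
$F(u,z,yz)$.

The field $L=F(u,z,x*(yz))$ contains the coordinates of $s(x,yz)$, hence those
of $x$ and $yz$. So $x,y,z$ are algebraic over $L$, and $L$ has transcendence
degree $3d$. But by \eqref{p2} the point $x*(yz)$ lies in $Z(u*z)$, which is
defined over $F(u,z)$. Hence $3d\le2d+r$.

\emph{Step 3: the general case.} The mapping $s$ induces a bijective solution
on the finite set of components $M_p$ of $M$. Choose the index $e$ as in
Step~1. Then $s$ restricts to a solution on $M_e$, and for generic $y\in M_e$
the mapping $R_y$ sends each $M_p$ to itself. Let $Z_p(y)$ be the closure of
$R_y(M_p)$.

The proof of \eqref{ZZ} gives $Z_p(yz)=Z_p(z)$ for independent generic
$y,z\in M_e$. By Step 2, $F(yz)\cap F(z)=F$, so $Z_p(z)$ is defined over $F$.
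It contains a generic point $xz$ of $M_p$, so it equals $M_p$. Thus $R_y$ is
dominant on $M_p$. Its degree $n$ is the same for all generic $y\in M_e$, and
$R_{yz}=R_z\circ R_y$ gives $n=n^2$. So $R_y$ is birational for generic
$y\in M_e$.

Let $q$ be any index, and let $N$ be the order of the permutation
$p\mapsto pq$. Take independent generic $x'\in M_p$, $y\in M_e$ and
$z_1,\dots,z_N\in M_q$, and put $L=F(y,z_1,\dots,z_N)$. The point
$yz_1\cdots z_N$ is generic in $M_e$, so
\[
L(x')=L(x'yz_1\cdots z_N)\subset L(x'yz_1)\subset L(x'y)\subset L(x').
\]
Hence $x=x'y$ is generic in $M_p$ over $L$, and $L(x)=L(xz_1)$. By
\eqref{descent}, $F(x,z_1)=F(xz_1,z_1)$. In particular
$\dim M_p\le\dim M_{pq}$ for all $p$, and equality holds because $p\mapsto pq$
is a permutation. So our mapping is birational from $M_p\times M_q$ to
$M_{pq}\times M_q$, and it permutes the components of $M\times M$.
\end{proof}

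\subsection{Birational solutions and transformation groups}

Let $\Bir$ be the group of birational transformations of $M_\Omega$, acting on
the right. Write $(u,z)=s(x,y)$. By Theorem~\ref{th:reg}, the pairs $(x,y)$,
$(u,y)$ and $(u,z)$ are birational functions of one another. Hence, for generic
$y$ and $u$, there are elements $\alpha(y),\beta(u)\in\Bir$, defined over
$F(y)$ and $F(u)$ respectively, such that
\begin{equation}\label{ab}
u=x\alpha(y),\qquad y=z\beta(u).
\end{equation}
The operation $z\odot u=z\beta(u)$ is the second multiplication of \cite{KR}.

\begin{proposition}\label{pr:rel}
If $x,y$ are independent and generic and $(u,z)=s(x,y)$, then
\begin{gather}
\alpha(u)=\alpha(x)\alpha(y),\qquad\beta(y)=\beta(z)\beta(u),\label{hom}\\
\beta(x)\alpha(y)=\alpha(z)\beta(u).\label{lax}
\end{gather}
\end{proposition}

\begin{proof}
Eqn~\eqref{pent} says that any independent generic triple
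$(t_{012},t_{023},t_{034})$ extends to a family $t_{ijl}$, $0\le i<j<l\le4$,
with
\begin{equation}\label{array}
s(t_{ijl},t_{ilm})=(t_{ijm},t_{jlm}),\qquad i<j<l<m.
\end{equation}
Both sides of \eqref{pent} then send this triple to
$(t_{014},t_{124},t_{234})$. For each triangulation of the pentagon $01234$,
the corresponding three points form an arbitrary independent generic triple. By
\eqref{ab},
\begin{align*}
t_{014}&=t_{012}\,\alpha(t_{024})=t_{012}\,\alpha(t_{023})\alpha(t_{034}),\\
t_{034}&=t_{234}\,\beta(t_{024})=t_{234}\,\beta(t_{124})\beta(t_{014}),\\
t_{024}&=t_{123}\,\beta(t_{013})\alpha(t_{034})
        =t_{123}\,\alpha(t_{134})\beta(t_{014}).
\end{align*}
In each line the point acted upon is independent of the arguments of $\alpha$
and $\beta$, so it can be cancelled.
\end{proof}

Eqn~\eqref{lax} is a refactorization of the kind used in \cite{Kas} to
construct solutions.

A \emph{birational group law} on a variety $U$ is an associative rational
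multiplication for which $(g,h)\mapsto(g,gh)$ and $(g,h)\mapsto(gh,h)$ are
birational. We need two theorems of Weil \cite{W}. First, such a $U$ is
birationally isomorphic to a smooth algebraic group. Second, a rational action
of an algebraic group becomes regular on a suitable birational model. Neither
requires irreducibility; see \cite[\S5.1]{BLR} and \cite{Zai,Kr}. The next
lemma is a form of the group chunk argument of Weil and Hrushovski (compare
\cite{OG}). For $\varphi\in\Bir$, let $F(\varphi)$ be its smallest field of
definition.

\begin{lemma}\label{le:weil}
Let $S\subset\Bir$ be a nonempty finite union of $\Aut(\Omega/F)$-orbits such
that $\varphi\psi\in S$ for independent $\varphi,\psi\in S$. Then there is an
algebraic group $G$ acting regularly on a model of $M$ such that
$G(\Omega)\to\Bir$ is injective and preserves fields of definition,
$S\subset G(\Omega)$, and $S$ contains all generic points of $G$.
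\end{lemma}

\begin{proof}
Take $M$ projective and identify $\varphi$ with the point of the Hilbert scheme
of $M\times M$ given by the closure of its graph. This point generates the
field $F(\varphi)$. Let $S_0\subset S$ be the set where the transcendence
degree of $F(\varphi)$ takes its largest value $n$. It is the set of generic
points of a variety $U$ of pure dimension $n$.

For $\chi=\varphi\psi$ we have $F(\varphi,\psi)=F(\varphi,\chi)=F(\chi,\psi)$.
So if $\varphi\in S$ and $\psi\in S_0$ are independent, then $\chi\in S_0$. If
moreover $\varphi\in S_0$, then $\chi$ is independent of $\varphi$, and also of
$\psi$. The mappings $(\varphi,\psi)\mapsto(\varphi,\chi)$ and
$(\varphi,\psi)\mapsto(\chi,\psi)$ therefore take each component of $U\times U$
birationally to a component. They are injective on generic points, so they
permute the components. Thus $U$ carries a birational group law and acts
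rationally on $M$. Weil's theorems give $G$, with $S_0$ as its set of generic
points, and a homomorphism $g\mapsto\bar g$ from $G(\Omega)$ to $\Bir$.

Its image contains $S$, because $\varphi=\chi\psi^{-1}$. Given
$g\in G(\Omega)$, take a generic $h$ independent of $g$. Then $gh$ is generic.
If $\bar g=1$, then $gh$ and $h$ are the same element of $S_0$, so $g=1$. In
general $F(g)\subset F(gh,h)\subset F(\bar g,h)$, and \eqref{descent} gives
$F(g)=F(\bar g)$.
\end{proof}

\section{Factorization in an algebraic group}\label{sec:2}

Algebraic groups and their closed subgroups are taken to be smooth. They need
not be linear or connected.

\begin{definition}
A \emph{factorizable group} is an algebraic group $G$ together with closed
subgroups $G_\pm$ such that the multiplication $G_+\times G_-\to G$ is
birational. The factorization is \emph{symmetric} if
$\theta G_-\theta^{-1}=G_+$ for some $\theta\in G$.
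\end{definition}

Birationality means that $G_+G_-$ is dense and that the scheme-theoretic
intersection $G_+\cap G_-$ is trivial. Equivalently, the base point of
$G_+\backslash G\times G_-\backslash G$ has a free dense orbit. The
multiplication is then an open immersion, and on its image we write
$g=g_+g_-^{-1}$. The definition in \cite{KR} is stated for Lie algebras and
allows a nontrivial discrete intersection, in which case $g_\pm$ are
multivalued. Here they are always single-valued.

\begin{example}\label{ex:gl}
Let $G=GL(p+q)$ act on row vectors. Let $G_+$ be the subgroup fixing the last
$q$ basis vectors and $G_-$ the subgroup fixing the first $p$. This is a
factorization. For $q\le p$, the permutation $\theta$ that reverses the basis
satisfies $\theta G_-\theta^{-1}\subset G_+$. Equality holds only for $p=q$,
which is \cite[Example 6]{KR}.
\end{example}

\begin{example}[{\cite[Example 7]{KR}}]\label{ex:sl}
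In $SL(2n+1)$, let $T'$ and $T''$ be the tori generated by the first $n$ and
the last $n$ simple coroots, and let $N_\pm$ be the unitriangular subgroups.
Then $G_+=T'N_+$ and $G_-=T''N_-$ give a symmetric factorization.
\end{example}

The next statement removes the hypothesis on $\theta^2$ from
\cite[Proposition 3]{KR}.

\begin{proposition}\label{pr:inv}
In a symmetric factorization, the coset $G_+\theta$ contains exactly one
element whose square is $1$.
\end{proposition}

\begin{proof}
The points $o=G_-$ and $o'=G_-\theta^{-1}$ of $V=G_-\backslash G$ have
stabilizers $G_-$ and $G_+$. Both $(o',o)$ and $(o,o')$ have free dense orbits
in $V\times V$, and these orbits must coincide. So exactly one element
exchanges $o$ and $o'$, and its square is $1$. It remains to note that
$G_+\theta$ is the set of elements taking $o'$ to $o$.
\end{proof}

At the level of Lie algebras, every complex simple group becomes symmetrically
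factorizable after multiplication by a torus \cite[Example 7]{KR}. Outside type
$A$, no choice of torus, isogeny or subgroups makes such a factorization
single-valued. This result is not used in Section~\ref{sec:3}.

\begin{theorem}\label{th:simple}
Let $\mf g$ be a complex simple Lie algebra. A connected reductive group with
Lie algebra $\mf g\oplus\mathbb C^m$ and with a symmetric factorization exists
if and only if $\mf g=\mf{sl}_{2n+1}$, $m=0$, or $\mf g=\mf{sl}_{2n}$, $m=1$.
\end{theorem}

\begin{proof}
Existence is shown by Examples~\ref{ex:gl} and \ref{ex:sl}. Conversely, let $G$
be such a group, with $\theta^2=1$. Since $\Ad\theta$ exchanges the Lie
algebras of $G_\pm$, its trace is zero. Thus
\begin{equation}\label{trace}
\tr(\Ad\theta|_{\mf g})=-m,\qquad 2\dim G_+=\dim\mf g+m.
\end{equation}

\emph{Step 1: boundary divisors.} The open set
$O=G_+\theta G_+\cong G_+\times G_+$ is stable under the inversion $\iota$ and
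under the center $Z$ of $G$. Note that $G_+$ is connected. Put $\bar G=G/Z$ and
$\bar O=O/Z$, and let $\Delta$ be the set of prime divisors in
$\bar G\setminus\bar O$. Recall from \cite{KKV} that invertible functions on a
connected group are scalar multiples of characters, and that $\Pic\bar G$ is
the character group of the center of the simply connected cover of $\bar G$.
The inversion acts on $\Pic\bar G$ by $-1$. We claim:

\smallskip
$(\ast)$ \emph{Exactly $m$ divisors in $\Delta$ are $\iota$-stable, and their
classes are linearly independent in the $2$-torsion subgroup of $\Pic\bar G$.}
\smallskip

Let $U(O)$ be the group of invertible functions on $O$ modulo scalars. It
consists of the pairs of characters of $G_+$, and
$\iota(\chi,\chi')=(-\chi',-\chi)$. So $\iota$ has trace zero on $U(O)$, and
each invariant element has the form $f\cdot\iota^*f$.

Since $Z$ commutes with $G_+\times G_+$, each invertible function on $O$ is a
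$Z$-eigenfunction. This gives a homomorphism from $U(O)$ to the character group
of $Z$. Its kernel is $U(\bar O)$, and its cokernel is finite because the
characters of $G$ belong to $U(O)$. The target has rank $m$ and $\iota$ acts on
it by $-1$. So $\iota$ has trace $m$ on
$U(\bar O)\otimes\mathbb Q\cong\mathbb Q^\Delta$, and there are $m$ stable
divisors. Their classes are killed by $2$.

Suppose that a nonempty sum of distinct stable divisors is principal. Its
equation is an $\iota$-invariant element of $U(O)$, hence equals
$f\cdot\iota^*f$. The divisor of $f$ on $G$ is $Z$-invariant, so it is the
pull-back of a divisor $A$ on $\bar G$. Our sum is then $A+\iota A$, whose
coefficients at stable divisors are even. This contradiction proves $(\ast)$.

\emph{Step 2: the non-orthogonal types.} By $(\ast)$, $m=0$ for
$A_{2n},G_2,F_4,E_6,E_8$; $m\le2$ for $D_{2n}$; and $m\le1$ otherwise. Since
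$\dim\mf g+m$ is even, this settles type $A$. The traces of the inner
involutions of the exceptional algebras are \cite[Ch.~X]{He}
\[
\begin{array}{|c|c|c|c|c|}
\hline
G_2&F_4&E_6&E_7&E_8\\
\hline
-2&-4,\ 20&-2,\ 14&-7,\ 5,\ 25&-8,\ 24\\
\hline
\end{array}
\]
For $C_n$, $n\ge2$, the trace is either $-n$ or positive. None of these is
compatible with \eqref{trace}.

\emph{Step 3: $\mf g=\mf{so}(V)$, $N=\dim V\ge7$.} The involution with fixed
algebra $\mf{gl}_{N/2}$ has positive trace. So $\theta$ acts on $\mf g$ as an
involution in $SO(V)$, which we also call $\theta$. Let $p\ge q$ be the
dimensions of its eigenspaces; both are even if $N$ is even. With $\delta=p-q$,
eqn~\eqref{trace} reads $N=\delta^2+2m$. For odd $N$ this forces $\delta\ge3$.
For even $N$ we have $\delta\equiv N\pmod4$, and it forces $\delta\ge4$. In
particular $N\ge9$.

Let $K\subset SO(V)$ be the connected subgroup with the same image in $\bar G$
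as $G_+$, and let $\mf k$ be its Lie algebra. Since
$G_+\cap Z\subset G_+\cap G_-=1$,
\[
\mf g=\mf k+\theta\mf k\theta,\qquad 2\dim\mf k=\dim\mf g+m.
\]

Let $I\ne0$ be a $K$-stable isotropic subspace, of dimension $n$. Since
$K\theta K$ is dense, $\dim(I\cap\theta I)$ has the generic value, which is $0$
for $n<N/2$ and at most $1$ for $n=N/2$. On the other hand, $I$ meets the
larger eigenspace of $\theta$ in dimension at least $n-q$. This excludes
$n=N/2$ and gives $n\le q\le(N-3)/2$. So $\Lambda^nV$ is a fundamental
representation.

Let $f_I(g)$ be the determinant of the pairing between $I$ and $gI$. It is a
matrix coefficient of highest vectors of $\Lambda^nV$. It is irreducible in the
factorial ring $\mathbb C[\mathrm{Spin}(V)]$, because a fundamental weight is
not a sum of two nonzero dominant weights. It is a $K\times K$-eigenfunction,
it satisfies $f_I(g^{-1})=f_I(g)$, and it determines $I$. So it defines a
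stable divisor in $\Delta$, whose class is the central character of
$\Lambda^nV$. By $(\ast)$ there is at most one such $I$, and if there is one,
then $N$ is even and $n$ is odd.

We use the following consequence of Onishchik's list of factorizations
\cite{On}, reproduced in \cite[Proposition 2.5]{KKPS}: if a complex simple Lie
algebra is the sum of two isomorphic proper reductive subalgebras, then it is
$\mf{so}_8$ and they are isomorphic to $\mf{so}_7$. In particular, $\mf k$ lies
in no proper reductive subalgebra of $\mf g$. If there were no $I$, every
$K$-stable subspace of $V$ would be nondegenerate and $K$ would be reductive.
So $I$ exists.

Since $f_I(\theta)\ne0$, the space $W=(I\oplus\theta I)^\perp$ is
nondegenerate. As $n$ is odd and $q$ is even, $\dim W\ge\delta+2\ge6$. We have
\[
\mf g=\mf r\oplus\mf l\oplus\theta\mf r\theta,\qquad
\mf l=\mf{gl}(I)\oplus\mf{so}(W),
\]
where $\mf l\oplus\mf r$ is the stabilizer of $I$ and $\mf r$ is its
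nilradical. The projection $\mf a$ of $\mf k$ to $\mf l$ satisfies
$\mf l=\mf a+\theta\mf a\theta$. By the uniqueness of $I$, it acts irreducibly
on $I$ and preserves no nonzero isotropic subspace of $W$. So it is reductive.

By Onishchik's result, $\mf a$ maps onto $\mf{gl}(I)/\mathbb C$, and its image
$\mf b$ in $\mf{so}(W)$ is either $\mf{so}(W)$ or an $\mf{so}_7$ in
$\mf{so}_8$. In the second case $W$ is still irreducible, because the
stabilizers of two vectors in $\mf{so}_8$ meet in dimension at least
$15>2\cdot21-28$. Since $n$ is odd, $\mf{sl}(I)\not\cong\mf b$, so
$\mf a\supset\mf{sl}(I)\oplus\mf b$. Therefore
$\mf r/[\mf r,\mf r]\cong I\otimes W$ is an irreducible $\mf a$-module, and
either $\mf r\subset\mf k$ or $\mf k\cap\mf r\subset[\mf r,\mf r]$.

In the first case
\[
m=2\dim\mf a-\dim\mf l\ge(n^2-2)+(2\dim\mf b-\dim\mf{so}(W))\ge13,
\]
which is impossible. In the second case the unipotent radical of $K$ acts
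trivially on $I^\perp$. Then $I$ has a $K$-stable complement $W'$ in $I^\perp$,
and $\mf k$ lies in the proper reductive subalgebra
$\mf{so}(W')\oplus\mf{so}(W'^\perp)$. This is impossible too.
\end{proof}

\section{Factorization and the pentagon equation}\label{sec:3}

\begin{definition}
A \emph{pentagon datum} consists of a factorizable group $(G,G_+,G_-)$, a
variety $M$ with a right action of $G$, and equivariant morphisms
\[
v\colon M\to G_-\backslash G,\qquad w\colon M\to G_+\backslash G.
\]
An isomorphism of data is an isomorphism of factorizable groups together with
an equivariant birational mapping compatible with $v$ and $w$.
\end{definition}

An equivariant morphism to a homogeneous space is flat and surjective, so it
maps the set of generic points onto the set of generic points. Since $G_\pm$ is
open and dense in $G_\mp\backslash G$, a datum defines rational mappings
$\alpha\colon M\dashrightarrow G_+$ and $\beta\colon M\dashrightarrow G_-$ by
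\[
v(x)=G_-\alpha(x),\qquad w(x)=G_+\beta(x).
\]
We can now state the classification.

\begin{theorem}\label{th:main}
(A) For every pentagon datum, the mapping
\begin{equation}\label{sol}
s(x,y)=\bigl(x\alpha(y),\ y\beta(x\alpha(y))^{-1}\bigr)
\end{equation}
is a birational solution of the pentagon equation.

(B) Every birational solution has this form on a suitable birational model.

(C) Two data give isomorphic solutions if and only if they are isomorphic.
\end{theorem}

\begin{proof}
(A) The mapping $s$ is the composition of the birational mappings
$(x,y)\mapsto(x\alpha(y),y)$ and $(u,y)\mapsto(u,y\beta(u)^{-1})$. We check
\eqref{pent} by means of configurations modulo $G$, in the manner of
\cite[\S3.9]{DK}.

Let $y_1,y_2,y_3$ be independent and generic. Put $w_0=G_+$, $v_4=G_-$, and
$w_i=w(y_i)$, $v_i=v(y_i)$ for $i=1,2,3$. For $i<l$ the pair $(w_i,v_l)$ lies
in the free dense orbit, so it equals $(G_+g_{il},G_-g_{il})$ for a unique
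$g_{il}$. Set $t_{ijl}=y_jg_{il}^{-1}$.

For $i<j<l<m$ we have $g_{il}g_{im}^{-1}\in G_+$ and
$g_{jm}g_{im}^{-1}\in G_-$. Equivariance of $v$ and $w$ gives
\[
\alpha(t_{ilm})=g_{il}g_{im}^{-1},\qquad\beta(t_{ijm})=g_{jm}g_{im}^{-1},
\]
and \eqref{array} follows. Since
\[
(t_{012},t_{023},t_{034})=(y_1\alpha(y_2)^{-1},\,y_2\alpha(y_3)^{-1},\,y_3)
\]
is an arbitrary independent generic triple, this proves \eqref{pent}.

(B) Let $\alpha(y),\beta(u)\in\Bir$ be given by \eqref{ab}, so that
\eqref{sol} holds.

\emph{The group.} Let $S$ be the set of products $\beta(x)\alpha(y)$ with $x,y$
independent and generic. It is a finite union of $\Aut(\Omega/F)$-orbits. Two
independent elements of $S$ can be written as $\beta(x)\alpha(y)$ and
$\beta(x')\alpha(y')$ with all four points independent. Put
$(x'',y'')=s^{-1}(x',y)$. By Proposition~\ref{pr:rel},
\[
\beta(x)\alpha(y)\beta(x')\alpha(y')=\beta(x)\beta(x'')\alpha(y'')\alpha(y')
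=\beta(x\odot x'')\,\alpha(y''\cdot y')\in S.
\]
Let $G$ be the group given by Lemma~\ref{le:weil}, acting regularly on $M$. By
\eqref{hom}, each $\alpha(y)$ and each $\beta(u)$ is a ratio of two elements of
$S$, so it lies in $G(\Omega)$. Since fields of definition are preserved,
$\alpha$ and $\beta$ are rational mappings $M\dashrightarrow G$.

Let $G_+$ and $G_-$ be the closures of their images. By \eqref{hom} they are
closed subsemigroups of $G$, hence subgroups. The set $G_+G_-$ is dense,
because by \eqref{lax} it contains $S$.

\emph{Equivariance.} Eqns~\eqref{hom} and \eqref{lax} give
\begin{gather*}
\alpha(xa)=\alpha(x)a,\qquad\beta(zb)=\beta(z)b,\\
G_+\beta(xa)=G_+\beta(x)a,\qquad G_-\alpha(zb)=G_-\alpha(z)b
\end{gather*}
for $a=\alpha(y)$ and $b=\beta(u)$. By density these identities hold for all
$a\in G_+$ and $b\in G_-$. So $v=G_-\alpha$ and $w=G_+\beta$ are equivariant
under both subgroups, hence under $G$. Their domains are $G$-stable, and after
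shrinking $M$ they are morphisms. Likewise $\alpha$ and $\beta$ are equivariant
morphisms from their domains onto $G_+$ and $G_-$, so they are flat there.

\emph{The intersection.} It remains to prove that the group scheme
$C=G_+\cap G_-$ is trivial. In the variables $(u,y)$, eqn~\eqref{lax} reads
\begin{equation}\label{fy}
\beta(u\alpha(y)^{-1})=f_y(\beta(u)),\qquad
f_y(b)=\alpha(yb^{-1})\,b\,\alpha(y)^{-1}.
\end{equation}
For $y$ in a dense open subset of $M(F)$, this is an identity of rational
mappings in $u$.

Let $R$ be the ring of rational functions on $M$ that are pulled back from
$G_-$ by $\beta$. The elements $a\in G_+(F)$ such that the translation by
$a^{-1}$ maps $R$ into itself form a semigroup. By \eqref{fy} this semigroup
contains a dense open set, so it is all of $G_+(F)$. Hence $G_+(F)$ acts on $R$
by automorphisms, and $f_y$ is a birational transformation of $G_-$.

Choose a dense open set $O\subset G_-$ on which the formula for $f_y$ is
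defined and gives an immersion. Since $\alpha$ is $G_+$-equivariant,
$f_y(cb)=f_y(b)$ for points $c$ of $C$ with values in any $F$-algebra. So for
each $b\in O(F)$ the open subscheme $\{c\in C\mid cb\in O\}$ is the reduced
point $1$. Thus $C$ is finite and reduced. Choosing $b$ with $Cb\subset O$, we
get $C=1$.

(C) Isomorphic data clearly give isomorphic solutions. For the converse we
recover a datum from its solution. Let $g\in G(\Omega)$, and let $(x,x')$ be a
generic pair independent of $g$. Then $g$ is the unique element taking the
point $(w(x),v(x'))$ of the free orbit to $(w(xg),v(x'g))$. By \eqref{descent},
$G(\Omega)\to\Bir$ is therefore injective and preserves fields of definition.

Under this embedding $\alpha(y)$ and $\beta(u)$ become the transformations
\eqref{ab}, and the generic points of $G$ become the elements of $S$. These
depend only on $s$. So the groups of two data with the same solution are
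related by a birational homomorphism. Such a homomorphism is an isomorphism,
and it respects the action, $\alpha$ and $\beta$, hence also $G_\pm$, $v$
and~$w$.
\end{proof}

Note that $\dim G_\pm\le\dim M$, and that $G$ and $G_\pm$ are connected if $M$
is irreducible.

\begin{corollary}
Every birational solution is quadrirational.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:reg}, only $(x,y)\mapsto(x,z)$, $z=x*y$, has to be inverted.
On a dense open set of pairs $(x,z)$ we can write
$\alpha(z)^{-1}\beta(x)=ba^{-1}$ with $a\in G_+$ and $b\in G_-$. Put $y=zb$.
Equivariance gives $\alpha(y)=a$ and $\beta(xa)=b$, so $x*y=z$. Conversely, by
\eqref{lax} this procedure applied to $(x,x*y)$ returns $y$.
\end{proof}

We return to the setting of \cite{KR}. Let $H$ be an algebraic group and $\rho$
a birational transformation of $H$. By \cite{KS} (see
\cite[Proposition 2]{KR}), the mapping
\begin{equation}\label{srho}
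s(x,y)=\bigl(xy,\ \rho(x)\rho(xy)^{-1}\bigr)
\end{equation}
is a solution provided that
\begin{equation}\label{KS}
\sigma(x)=\rho(y)^{-1}\rho\bigl(\rho(x)\rho(xy)^{-1}\bigr)
\quad\text{does not depend on }y.
\end{equation}
The additional symmetry studied in \cite{KR} is a birational involution $j$ of
$H$ with
\begin{equation}\label{jot}
j(xy)=j(x)\,j(k(x)j(y)),\qquad k(x)=j(x^{-1})^{-1}.
\end{equation}

\begin{theorem}\label{th:group}
(A) The formula $\rho(x)=(\theta x)_+^{-1}$ defines a bijection from the
isomorphism classes of factorizable groups with $G_+=H$, equipped with an
element $\theta$ such that
\[
\theta G_-\theta^{-1}\subset G_+,
\]
to the birational transformations of $H$ satisfying \eqref{KS}. Every
birational solution on $H$ with $x\cdot y=xy$ has the form \eqref{srho} with
such a $\rho$.

(B) A birational solution comes in this way from a group with
$\theta G_-\theta^{-1}=G_+$ if and only if both $\cdot$ and $\odot$ are
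birational group laws. One can then take $\theta^2=1$.

(C) The birational involutions satisfying \eqref{jot} are exactly the mappings
$j(x)=(\theta x)_+$, where $G$ is a factorizable algebraic group with
$\theta G_-\theta^{-1}=G_+=H$ and $\theta^2=1$.
\end{theorem}

In (A), isomorphisms are understood to be the identity on $H$.

\begin{proof}
(A) Consider the data with $M=G_-\backslash G$ and $v$ the identity. The
possible morphisms $w$ are $G_-g\mapsto G_+\theta g$ with
$\theta G_-\theta^{-1}\subset G_+$, and $w$ determines the coset $G_+\theta$.
In the chart $G_+\subset M$ we have $\alpha(y)=y$ and
$\beta(u)=(\theta u)_-^{-1}$. So $x\cdot y=xy$, and $x*y$ is the element of
$G_+$ in the coset $G_-y(\theta xy)_-$, namely
\[
x*y=(\theta x)_-^{-1}y(\theta xy)_-=(\theta x)_+^{-1}(\theta xy)_+ .
\]
This is \eqref{srho}, and $\rho$ is birational because $s$ is. As in \cite{KR},
the middle expression gives
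\begin{equation}\label{sigma}
\rho(x*y)=\rho(y)\sigma(x),\qquad\sigma(x)=\theta(\theta x)_-\theta^{-1},
\end{equation}
which proves \eqref{KS}.

Now let the dot operation of a solution be a birational group law. A generic
$y$ is recovered rationally from $x$ and $x\alpha(y)$. So $\alpha$ is injective
on generic points, and by \eqref{descent} it is birational. Then $v$ is
birational, and the datum is isomorphic to one of those just considered. If
$M=H$ and $x\cdot y=xy$, the birational homomorphism $\alpha$ identifies $H$
with $G_+$.

Finally, let $\rho$ satisfy \eqref{KS}. By Theorem~\ref{th:main}, the solution
\eqref{srho} determines $G$, $G_-$ and the coset $G_+\theta$. It also
determines $\rho$ up to a constant right factor $a\in H$. Replacing $\theta$ by
$a^{-1}\theta$ multiplies $(\theta x)_+^{-1}$ by $a$ on the right. So exactly
one $\theta$ in the coset gives $\rho$.

(B) We have seen that the dot operation is a birational group law exactly when
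$v$ is birational. The same argument applies to $\odot$ and $w$. The morphism
$G_-g\mapsto G_+\theta g$ is birational exactly when
$\theta G_-\theta^{-1}=G_+$. The last assertion is Proposition~\ref{pr:inv}.

(C) These mappings are involutions satisfying \eqref{jot} by
\cite[Theorem 2(B)]{KR}. Conversely, given $j$, put $\rho(x)=j(x)^{-1}$. Then
$\rho(x)\rho(xy)^{-1}=j(k(x)j(y))$, so \eqref{KS} holds with
$\sigma(x)=k(x)^{-1}$. By (A), $j(x)=(\theta x)_+$ for some $G$ and $\theta$.
Since $\sigma$ has dense image, \eqref{sigma} gives
$\theta G_-\theta^{-1}=G_+$.

The mapping $j$ is the action of $\theta$ on $G/G_-$, written in the chart
$G_+$. So $\theta^2$ acts trivially on $G/G_-$ and lies in every conjugate of
$G_-$. Hence $\theta^2\in G_+\cap G_-=1$.
\end{proof}

Example~\ref{ex:gl} with $q<p$ shows that the inclusion in (A) can be strict.

\begin{example}
If $M$ is finite, then $G=G_+G_-$ is finite and
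$G_+\backslash G\times G_-\backslash G\cong G$. So $M\cong E\times G$ for a set
$E$, and solutions are classified by a matched pair of finite groups and the
number $|E|$. This recovers the classification of \cite{COV}.
\end{example}

\begin{example}
Let $M$ be an irreducible curve and let $s$ differ from the identity. If one of
$G_\pm$ is trivial, then $M$ maps equivariantly to $G$, so $M\cong G$ is
$\mathbb G_a$, $\mathbb G_m$ or an elliptic curve. The solution is $(xy,y)$ or
$(x,yx^{-1})$.

Otherwise $G$ is two-dimensional and acts faithfully on a curve, so it is the
affine group of the line. By the existence of $v$ and $w$, each of $G_\pm$
contains, and hence equals, the stabilizer of a point of the affine line. Take
these points to be $0$ for $G_+$ and $1$ for $G_-$. Then $\alpha(y)$ is
$t\mapsto yt$, $\beta(u)$ is $t\mapsto u+(1-u)t$, and
\begin{equation}\label{dilog}
s(x,y)=\Bigl(xy,\ \frac{y-xy}{1-xy}\Bigr).
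\end{equation}
Up to conventions, this extends the list of \cite{EKT} to all curves and all
characteristics, without the assumption of quadrirationality.
\end{example}

\begin{example}\label{ex:trop}
In the coordinate $(1-t)/t$, the solution \eqref{dilog} and its inverse are
\[
(x,y)\mapsto\Bigl(x+y+xy,\ \frac{y(1+x)}x\Bigr),\qquad
(u,z)\mapsto\Bigl(\frac u{1+z},\ \frac{uz}{1+u+z}\Bigr).
\]
Both are free of subtraction, so the familiar tropical limit
\[
s(x,y)=\bigl(\max(x,y,x+y),\ y+\max(0,-x)\bigr)
\]
is a bijective solution on $\mathbb Z$, and also on $\mathbb R$. Here
$x\cdot y=y$ for all $x\le\min(0,y)$. Thus Theorems~\ref{th:reg} and
\ref{th:main}(B) extend neither to arbitrary infinite sets nor to measurable or
piecewise linear solutions.
\end{example}

All mappings in this paper are single-valued. The multivalued correspondences
that are also admitted in \cite{KR} are not classified here.
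Theorem~\ref{th:simple} shows that, outside type $A$, they cannot be avoided
when one factorizes a simple group extended by a central torus symmetrically.

\end{document}
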